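\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{On the isoperimetric problem for subspaces of multiqubit systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertex isoperimetric problem is considered in the quantum Hamming space,
where sets of words are replaced by subspaces. It is solved for any number of
qubits and any dimension of the subspace: entangled subspaces obey Harper's
bound. In the dimension of a Hamming ball, the only extremal subspaces are
balls around product vectors, unless the neighbourhood is the whole space. The
same method gives a sharp Sauer--Shelah inequality for quantum states and
solves the spin alignment problem for the R\'enyi entropy of order zero.
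\end{abstract}

1. Let $\cH=(\mathbb C^d)^{\otimes n}$, $d\ge2$, be the space of a system of
$n$ sites, and let $\cH_L$ be the space of the sites in
$L\subset\{1,\dots,n\}$. The standard basis vectors $e_x$ of $\cH$ are labelled
by the {\it words} $x\in X=\{0,\dots,d-1\}^n$. An operator is
{\it $t$-local} if it acts as the identity outside some set of at most $t$
sites. The {\it $t$-neighbourhood} of a subspace $V\subset\cH$ is
\[
N^t(V)=\operatorname{span}\{Tv:\ v\in V,\ T\mbox{ is $t$-local}\}.
\]
A $t$-local operator is a sum of products of $t$ one-site operators, so $N^t$
is the $t$-th iterate of $N=N^1$. These are the neighbourhoods of the
{\it quantum Hamming metric} (see e.g. \cite{kw}): the orthogonal complement of
$N^t(V)$ consists of the vectors which no error on $t$ sites can confuse with
a vector of $V$.

In this paper we study the {\it isoperimetric problem} of finding
\begin{equation}\label{prob}
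\min\{\dim N^t(V):\ \dim V=D\}
\end{equation}
and the subspaces at which the minimum is attained. Since $d^{-n}\dim V$ is the
probability of $V$ in the maximally mixed state, (\ref{prob}) determines the
exact concentration function of that state. Osborne and Winter \cite{ow} proved
a blowing-up lemma for the neighbourhoods of subspaces with respect to product
states. Further quantum concentration inequalities were obtained by transport
\cite{dr} and polynomial \cite{am} methods. These results cover wider classes
of states, but they are estimates of Gaussian type and do not give the minimum
(\ref{prob}).

In the classical case $V=E(A)=\operatorname{span}\{e_x:x\in A\}$ is a
coordinate subspace, and $N(V)=E(N(A))$, where $N(A)$ is the set of words at
Hamming distance at most one from $A$. For $d=2$ the solution is Harper's
theorem \cite{har}, recalled in n.3. Its usual proofs compare the sections of
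$A$ at one site. The obstacle in the quantum case is that a subspace spanned by
entangled vectors need not be the sum of its sections in any local basis.

\medskip
2. We pass from subspaces to sets by taking leading terms. This device goes
back to Macaulay \cite{mac}. The closest uses of it known to us are Gromov's
comparison of the linear and combinatorial isoperimetric profiles of orderable
groups \cite{gro} and the work of Scott and Wilmer on the exterior algebra
\cite{sw}.

Order $\mathbb Z^n$ lexicographically. The {\it leading word} $\ld v$ of a
vector $v\ne0$ is the least $x\in X$ with $\langle e_x|v\rangle\ne0$. Put
$\ld V=\{\ld v:\ v\in V,\ v\ne0\}$. We call $T$ a {\it shift operator} if there
are $s\in\mathbb Z^n$ and a complex function $c$ on $X$ such that
\[
Te_x=c(x)e_{x+s},\qquad x\in X,
\]
with $c(x)=0$ whenever $x+s\notin X$. For a family $\cT$ of shift operators
put $\cT V=V+\sum_{T\in\cT}TV$. For $A\subset X$ let $\cT A$ be the union of
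$A$ and of all words $x+s$ such that $x\in A$ and $c(x)\ne0$, where $(s,c)$
runs over the members of $\cT$. Thus $\cT E(A)=E(\cT A)$.

\medskip
{\bf Lemma 1.} {\it The orthogonal projection onto $E(\ld V)$ maps $V$
bijectively onto $E(\ld V)$. In particular $|\ld V|=\dim V$. For any family
$\cT$ of shift operators and any $t\ge1$,}
\begin{equation}\label{lead}
\cT^t(\ld V)\subset\ld(\cT^tV).
\end{equation}

{\it Proof.} Gaussian elimination gives a basis of $V$ with distinct leading
words. The leading word of a nonzero linear combination is one of these, so
$|\ld V|=\dim V$. A vector of $V$ whose coordinates vanish on $\ld V$ has no
leading word and hence is zero. This proves the first statement.

Let $v\in V$ and $\ld v=x$, and let $T\in\cT$ have $c(x)\ne0$. Every word
occurring in $Tv$ has the form $y+s$, where $y$ occurs in $v$, and the word
$x+s$ does occur. The lexicographic order is invariant under translations, so
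$\ld Tv=x+s$. This gives (\ref{lead}) for $t=1$, and the general case follows
by iteration. $\Box$

\medskip
Coordinate subspaces give equality in (\ref{lead}). Therefore
\begin{equation}\label{trans}
\min_{\dim V=D}\dim\cT^tV=\min_{|A|=D}|\cT^tA|.
\end{equation}
The matrix units $|b\rangle\langle a|$ acting at single sites are shift
operators, and for this family $\cT=N$. So for every $d$ the quantum minimum
(\ref{prob}) equals the classical one. Leading words alone do not identify the
extremal subspaces, since many subspaces share the same set $\ld V$. For this
we need the two lemmas of n.3.

\medskip
3. In this and the next section $d=2$. The {\it weight} $|x|$ of a word is the
number of its letters equal to 1. In the {\it simplicial order}, $x$ precedes
$y$ if $|x|<|y|$, or if $|x|=|y|$ and $x$ has the letter 1 at the first place
where the two words differ. Let $I_D$ be the set of the first $D$ words and put
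$h(D)=|N(I_D)|$. Harper's theorem \cite{har} (see also \cite{bl}) states that
\begin{equation}\label{harper}
|N(A)|\ge h(|A|),\qquad A\subset\{0,1\}^n,
\end{equation}
and that $N(I_D)=I_{h(D)}$. The function $h$ is nondecreasing. A ball of radius
$r$ has
\[
b_r=\sum_{m=0}^r\binom nm
\]
elements, and $h(b_r)=b_{r+1}$.

The following uniqueness statement is classical (cf. \cite{rat}). We include a
proof for completeness.

\medskip
{\bf Lemma 2.} {\it If $0\le r\le n-2$, $|A|=b_r$ and $|N(A)|=b_{r+1}$, then
$A$ is a ball of radius $r$.}

{\it Proof.} The case $r=0$ is trivial, so let $r\ge1$. Denote by $b'_m$ the
size of a ball of radius $m$ in $\{0,1\}^{n-1}$, so that $b_m=b'_m+b'_{m-1}$.
Fix a site and let $A_0,A_1\subset\{0,1\}^{n-1}$ be the sections of $A$ at this
site. Interchanging the letters at the site if necessary, we assume
$|A_0|\ge|A_1|$. The sections of $N(A)$ are $N(A_0)\cup A_1$ and
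$N(A_1)\cup A_0$.

If $|A_0|>b'_r$, then (\ref{harper}) for words of length $n-1$ gives
\[
|N(A)|\ge|N(A_0)|+|A_0|>b'_{r+1}+b'_r=b_{r+1},
\]
which is impossible. Hence $|A_k|=b'_{r-1}+w_k$, where $w_0\ge w_1\ge0$ and
$w_0+w_1=\binom{n-1}r$.

Suppose $w_1>0$. The initial segment of size $|A_k|$ consists of the ball of
radius $r-1$ and a nonempty proper subset $F_k$ of the words of weight $r$. Its
neighbourhood consists of the ball of radius $r$ and the set $F_k^+$ of
neighbours of $F_k$ having weight $r+1$. The adjacency graph between the words
of weights $r$ and $r+1$ is biregular and connected. Counting the edges
incident to $F_k$ and to $F_k^+$, we get the strict inequality
\[
|F_k^+|>w_k\binom{n-1}{r+1}\Big/\binom{n-1}r .
\]
By (\ref{harper}),
\[
|N(A)|\ge|N(A_0)|+|N(A_1)|>2b'_r+\binom{n-1}{r+1}=b_{r+1},
\]
which is again impossible. Thus $|A_1|=b'_{r-1}$.

After this has been done at every site, $\sum_{x\in A}|x|=nb'_{r-1}$. This is
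the total weight of the ball of radius $r$ around the zero word. That ball is
the unique set of $b_r$ words of least total weight, so it coincides with
$A$. $\Box$

\medskip
Let $B_r=E(\{x:|x|\le r\})$ and let $P_r$ be the orthogonal projector onto
$B_r$. By $\sigma_i$ and $\nu_i$ we denote the operators $|1\rangle\langle0|$
and $|1\rangle\langle1|$ at the site $i$. If $g$ is a tensor product of
invertible one-site operators, then conjugation by $g$ preserves the algebra of
each site, and therefore
\begin{equation}\label{cov}
N(gV)=gN(V).
\end{equation}

{\bf Lemma 3.} {\it Let $0\le r\le n-2$. Suppose that the maps
$P_r:V\to B_r$ and $P_{r+1}:N(V)\to B_{r+1}$ are bijective. Then
$V=N^r(\mathbb Cu)$ for a product vector $u$.}

{\it Proof.} By assumption,
\[
V=\{v+\varphi v:\ v\in B_r\},\qquad N(V)=\{w+\psi w:\ w\in B_{r+1}\}
\]
for linear maps $\varphi:B_r\to B_r^\perp$ and
$\psi:B_{r+1}\to B_{r+1}^\perp$. Write $\varphi=\sum_{j\ge1}\varphi_j$ and
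$\psi=\sum_{j\ge1}\psi_j$, where $\varphi_j$ and $\psi_j$ raise the weight by
exactly $j$. We shall show that if $\varphi\ne0$, then $\varphi_1\ne0$ and
there are numbers $c_1,\dots,c_n$ such that
\begin{equation}\label{first}
\varphi_1e_x=\sum_{l=1}^nc_l\sigma_le_x,\qquad |x|=r.
\end{equation}

Let $j$ be the least index for which $\varphi_j\ne0$ or $\psi_j\ne0$. Let $T$
be one of the operators $I,\nu_i,\sigma_i$. It raises the weight by
$\delta\in\{0,1\}$. For $|x|\le r$ we have $Te_x\in B_{r+1}$, and the inclusion
$T(e_x+\varphi e_x)\in N(V)$ means that
\[
(I-P_{r+1})T\varphi e_x=\psi Te_x+\psi P_{r+1}T\varphi e_x .
\]
The last term contains only words of weight at least $|x|+\delta+2j$. Taking
the components of weight $|x|+\delta+j$, we obtain
\begin{equation}\label{lin}
(I-P_{r+1})T\varphi_je_x=\psi_jTe_x,\qquad |x|\le r.
\end{equation}

We first note that $\varphi_je_x=0$ unless $|x|+j=r+1$. For $|x|+j\le r$ this
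holds because $\varphi$ takes values in $B_r^\perp$. For $|x|+j\ge r+2$,
equation (\ref{lin}) with $T=\nu_i$ gives $\nu_i\varphi_je_x=0$ for all $i$
such that $x_i=0$. Every word of weight greater than $|x|$ has the letter 1 at
one of these sites, so $\varphi_je_x=0$. Now (\ref{lin}) with $T=I$ and
$T=\sigma_i$ becomes
\begin{equation}\label{two}
\psi_je_x=0,\qquad \sigma_i\varphi_je_x=\psi_j\sigma_ie_x,\qquad |x|\le r.
\end{equation}
In particular $\varphi_j=0$ would imply $\psi_j=0$. Hence $\varphi_j\ne0$.

Suppose $j\ge2$ and let $|x|=r+1-j$. Then $\sigma_ie_x\in B_r$, and by
(\ref{two}) the vector $\varphi_je_x$ is annihilated by all the $\sigma_i$.
Their common kernel is spanned by $e_{1\dots1}$, whereas $\varphi_je_x$ has
weight $r+1<n$. So $\varphi_j=0$, a contradiction. Thus $j=1$.

Let $|x|=r$. By (\ref{two}), $\sigma_i\varphi_1e_x=0$ whenever $x_i=1$. Every
word occurring in $\varphi_1e_x$ therefore has the letter 1 at all these sites,
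that is,
\[
\varphi_1e_x=\sum_{l:\,x_l=0}c_l(x)\sigma_le_x .
\]
Fix $l$. Let $x,x'$ be words of weight $r$ at distance two, with $x_l=x'_l=0$.
Then $\sigma_ie_x=\sigma_{i'}e_{x'}\ne0$ for some $i,i'\ne l$, and (\ref{two})
gives $\sigma_i\varphi_1e_x=\sigma_{i'}\varphi_1e_{x'}$. Comparing the
coefficients of $\sigma_l\sigma_ie_x$, we get $c_l(x)=c_l(x')$. Any two words
of weight $r$ with the letter 0 at the site $l$ are joined by a chain of such
pairs. So $c_l(x)$ does not depend on $x$, which proves (\ref{first}).

To finish the proof put $g=\prod_l(I+c_l\sigma_l)$, taking all $c_l=0$ if
$\varphi=0$. The hypothesis of the lemma says that $V$ and $N(V)$ are
complementary to $B_r^\perp$ and $B_{r+1}^\perp$, respectively. The operators
$g$ and $g^{-1}=\prod_l(I-c_l\sigma_l)$ preserve the latter two subspaces. By
(\ref{cov}), $g^{-1}V$ also satisfies the hypothesis, with some map $\varphi'$
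in place of $\varphi$.

For $|x|=r$, by (\ref{first}), the vector $g^{-1}(e_x+\varphi e_x)$ differs from
$e_x$ only in words of weight at least $r+2$. Hence $\varphi'_1e_x=0$. For
$|x|<r$ the same holds because $\varphi'$ takes values in $B_r^\perp$. Thus
$\varphi'_1=0$, and by what we have proved $\varphi'=0$. Consequently
\[
V=gB_r=gN^r(\mathbb Ce_{0\dots0})=N^r(\mathbb Cu),\qquad
u=\bigotimes_{l=1}^n\bigl(|0\rangle+c_l|1\rangle\bigr).\quad\Box
\]

\medskip
4. We can now solve the problem (\ref{prob}) for qubits. Denote by $h^t$ the
$t$-th iterate of $h$.

\medskip
{\bf Theorem 1.} {\it For every subspace $V\subset(\mathbb C^2)^{\otimes n}$
and every $t\ge1$,
\begin{equation}\label{main}
\dim N^t(V)\ge h^t(\dim V),
\end{equation}
with equality for the subspaces $E(I_D)$. If $\dim V=b_r$ and $r+t\le n-1$,
then equality holds if and only if $V=N^r(\mathbb Cu)$ for a product vector
$u$.}

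{\it Proof.} The inequality and its attainment at $E(I_D)$ follow from
(\ref{trans}), (\ref{harper}) and the relation $N(I_D)=I_{h(D)}$. If $u$ is a
nonzero product vector, then by (\ref{cov}) the subspace $N^m(\mathbb Cu)$ is
the image of $B_m$ under a product of one-site unitaries. So
$V=N^r(\mathbb Cu)$ gives equality.

Conversely, let $\dim V=b_r$ and $\dim N^t(V)=b_{r+t}$, where $r+t\le n-1$.
For $m\le n-2$ we have $h(b_m+1)>b_{m+1}$, because a word of weight $m+1$ has
a neighbour of weight $m+2$. If $\dim N(V)>b_{r+1}$, repeated use of
(\ref{main}) would give $\dim N^t(V)>b_{r+t}$. Hence $\dim N(V)=b_{r+1}$.

Put $A=\ld V$. By Lemma 1, $|A|=b_r$ and $N(A)\subset\ld N(V)$, and the last
set has $b_{r+1}$ elements. By (\ref{harper}), $N(A)=\ld N(V)$, and by Lemma 2,
$A$ is a ball of radius $r$. According to Lemma 1, the subspaces $V$ and $N(V)$
project bijectively onto $E(A)$ and $E(N(A))$. Applying bit flips at suitable
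sites, we move the centre of $A$ to the zero word. The hypothesis of Lemma 3 is
then satisfied, and the statement follows. $\Box$

\medskip
For example, let $\dim V\ge b_r$ and $r+t<n$. If a subspace $W$ is such that
$\langle w|T|v\rangle=0$ for all $v\in V$, $w\in W$ and all $t$-local $T$, then
\[
\dim W\le 2^n-b_{r+t}=b_{n-r-t-1}.
\]
Thus the concentration function of the maximally mixed state is the classical
one, with exact binomial tails.

Relation (\ref{trans}) also settles two variants of the problem. The creation
and annihilation operators of $n$ fermionic modes are shift operators in the
occupation basis, and for this family $\cT A=N(A)$. So the minimum is again
$h^t(D)$. For $n$ spins with $d$ levels and the operators $S_i^\pm,S_i^z$, the
set $\cT A$ is the neighbourhood of $A$ in the grid $\{0,\dots,d-1\}^n$. The
minimum is then the one found for the grid by Bollob\'as and Leader \cite{bl}.

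\medskip
5. Let $d\ge2$ be arbitrary again. Given a state $Q$ on $\mathbb C^d$ and a
probability distribution $(p_L)$ on the subsets of $\{1,\dots,n\}$, consider
the state
\begin{equation}\label{kappa}
\kappa=\sum_Lp_L\,\omega_{L^c}\otimes Q^{\otimes L},
\end{equation}
where $\omega_{L^c}$ are arbitrary states on $\cH_{L^c}$. The choice of these
states is called {\it aligned} if each of them is a tensor power of the
projector onto one and the same eigenvector of $Q$ with the largest eigenvalue.
The {\it spin alignment conjecture} \cite{plat} says that the aligned choice
minimizes the von Neumann entropy of $\kappa$.

Alhejji and Knill \cite{ak} proved the analogous statement for the R\'enyi
entropies of integer orders $2,3,\dots$, and proposed a stronger conjecture in
terms of majorization. It would imply the statement for all orders, but it was
disproved in \cite{sc}. The case of three sites is treated in \cite{three}.
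Here we settle the order zero, that is, the minimization of $\rank\kappa$, for
all $n$, $d$ and $Q$. Our argument does not decide the von Neumann case.

For a family $\cL$ of subsets let $\Delta(\cL)$ be the family of all subsets of
its members. We use the convention $0^0=1$. For $q=d=2$ and basis vectors
$a_L$, the next lemma is the reverse Sauer inequality \cite{br}. The compression
in its proof is the one used by Alon \cite{alon} and Frankl \cite{fra}.

\medskip
{\bf Lemma 4.} {\it Let $1\le q\le d$, let $U\subset\mathbb C^d$ be spanned by
$|0\rangle,\dots,|q-1\rangle$, and let $a_L\in\cH_{L^c}$, $L\in\cL$, be nonzero
vectors. Then
\begin{equation}\label{boxes}
\dim\sum_{L\in\cL}a_L\otimes U^{\otimes L}\ \ge
\sum_{S\in\Delta(\cL)}(q-1)^{|S|},
\end{equation}
with equality when $a_L=|0\rangle^{\otimes L^c}$ for all $L$.}

{\it Proof.} Let $V$ be the sum of the subspaces on the left side and let
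$A=\ld V$. Denote by $z_L$ the leading word of $a_L$, which is a word on $L^c$.
For a word $y$ on $L$, the leading word of $a_L\otimes e_y$ agrees with $z_L$
on $L^c$ and with $y$ on $L$. Hence for every $L\in\cL$ the set $A$ contains
the box
\[
\{z_L\}\times\{0,\dots,q-1\}^L .
\]

Compress $A$ at the site $i$ as follows. Whenever a line in the direction $i$
contains exactly $m$ points of $A$, replace them by the points of this line
with the letters $0,\dots,m-1$ at the site $i$. This preserves $|A|$. If
$i\in L$, each line meeting the box has $m\ge q$, so the new set contains the
same box. If $i\notin L$, each such line has $m\ge1$, so the new set contains
the box in which the $i$-th letter of $z_L$ is replaced by 0.

After compressing once at every site we obtain a set of $\dim V$ words which
contains all the boxes $\{0\}^{L^c}\times\{0,\dots,q-1\}^L$. Their union
consists of the words with letters less than $q$ whose nonzero letters occupy a
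set $S\in\Delta(\cL)$. The number of these words is the right side of
(\ref{boxes}). For $a_L=|0\rangle^{\otimes L^c}$ the corresponding basis
vectors span $V$. $\Box$

\medskip
For a state $\rho$ on $\cH$ we denote by $\rho_M$ its marginal on $\cH_M$.
The marginal $\rho_\emptyset=1$ is regarded as nonsingular.

\medskip
{\bf Theorem 2.} {\it {\rm(i)} Let $q=\rank Q$ and $\cL=\{L:p_L>0\}$. Every
state of the form} (\ref{kappa}) {\it satisfies
\[
\rank\kappa\ge\sum_{S\in\Delta(\cL)}(q-1)^{|S|},
\]
with equality for the aligned choice.

{\rm(ii)} Every state $\rho$ on $\cH$ satisfies
\begin{equation}\label{sauer}
\rank\rho\le\sum_{M:\ \rho_M>0}(d-1)^{n-|M|}.
\end{equation}
For any nonempty family $\mathcal M$ closed under taking subsets, equality is
attained by a state whose nonsingular marginals are exactly those with
$M\in\mathcal M$.}

{\it Proof.} (i) Take the eigenvectors of $Q$, in decreasing order of
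eigenvalues, as the basis of $\mathbb C^d$. The range of a sum of positive
operators is the sum of their ranges. Choosing a nonzero vector $a_L$ in the
range of each $\omega_{L^c}$, we obtain the inequality from Lemma 4. The aligned
choice corresponds to the case of equality in that lemma.

(ii) Let $\cL$ consist of the sets $L$ for which $\rho_{L^c}$ is singular, and
choose nonzero vectors $a_L\in\ker\rho_{L^c}$. By positivity of $\rho$,
\[
a_L\otimes\cH_L\subset\ker\rho .
\]
Lemma 4 with $q=d$ gives $\dim\ker\rho\ge\sum_{L\in\cL}(d-1)^{|L|}$.
Subtracting this from $d^n=\sum_L(d-1)^{|L|}$, where the sum is over all
subsets, we get (\ref{sauer}).

For the last statement take the uniform mixture of the basis states $e_x$ such
that $\{i:x_i=0\}\in\mathcal M$. Its rank is
$\sum_{M\in\mathcal M}(d-1)^{n-|M|}$. If $M\in\mathcal M$, every word on $M$
extends by nonzero letters to one of these $x$, so $\rho_M>0$. If
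$M\notin\mathcal M$, the zero word on $M$ has probability zero, so $\rho_M$ is
singular. $\Box$

\medskip
For qubits, (\ref{sauer}) says that the rank of a state does not exceed the
number of its nonsingular marginals. For diagonal states this is Pajor's form
\cite{paj} of the Sauer--Shelah lemma. In particular, every state of $n$ qubits
of rank greater than $b_{k-1}$ has a nonsingular marginal on some $k$ qubits.

\end{document}
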